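\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ex}{{\rm ex}}

\title{A short proof of the star avoidance theorem\\ for multidimensional $0$-$1$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $1$-entries of a $d$-dimensional $0$-$1$ matrix of side $n$ form a set of lattice points in a cube. A $k$-star consists of one of these points and $k$ others, reached from it along $k$ different coordinate directions. F\"uredi, Keszegh and Manuel proved that the largest set without a $k$-star has $\left(\frac{d}{d-k+1}+o(1)\right)n^{d-1}$ points. Their lower bound rests on random designs and nearly perfect matchings in hypergraphs.

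We replace that argument by an explicit construction, whose verification takes less than a page and quotes no other result. Its only tool is the map that adds $d$ vectors, one from each coordinate hyperplane of $\Z_m^d$. The same map proves their theorem on the visibility of lattice points. With one more step it also shows that the error term in the star problem has order exactly $n^{d-2}$ for $k\ge 2$.
\end{abstract}

\section{Introduction}
\subsection{A short history of the star avoidance problem}

The extremal theory of $0$-$1$ matrices asks how many $1$-entries force a given pattern to appear, see, e.g., \cite{FH,MT}. F\"uredi, Keszegh and Manuel~\cite{FKM} studied this question in dimension $d$ when the forbidden patterns are the $k$-stars, and found the asymptotic answer for all $d$ and $k$.

The same quantity had appeared in the work of Sawhney and Stoner~\cite{SS}, as the largest number of non-attacking rooks when each rook moves along $d-k+1$ axes of its own choice. They proved the upper bound~\eqref{eq:upper} below, showed that it is asymptotically sharp in several cases, and conjectured that it always is. The main theorem of~\cite{FKM} thus confirms their conjecture.

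The difficulty lies in the lower bound. When $d-k+1$ divides $d$, an explicit example is given in~\cite{FKM}. The general case is derived there from a partite version of the induced packing theorem of Frankl and F\"uredi~\cite{FF}. This in turn requires a random approximate transversal design, a second random selection, and the matching theorem of Pippenger and Spencer~\cite{PS}. We know of no other earlier proof of the general case. The proof in this paper needs none of these ingredients.

\subsection{Definitions, Stars and single-entry lines}

Our terminology follows~\cite{FKM}. We identify a matrix with the set $P$ of its $1$-entries in the box $B_d(n):=\{0,1,\dots,n-1\}^d$. The {\em $i$-line} through $x\in B_d(n)$ is formed by the $n$ points that agree with $x$ outside the $i$th coordinate. A line is a {\em single-entry line} if it contains exactly one point of $P$.

A {\em $k$-star} in $P$ is a point $p\in P$ together with $k$ further points of $P$, lying on $k$ different lines through $p$. We write $\ex_d(\cS_k,n)$ for the maximum size of a set $P\subseteq B_d(n)$ with no $k$-star. Throughout, $1\le k\le d$ are fixed, implied constants may depend on $d$, and
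$$\ell:=d-k+1.$$
Thus {\em $P$ has no $k$-star if and only if each of its points lies on at least $\ell$ single-entry lines}. Since $\ex_1(\cS_1,n)=1$, we assume $d\ge 2$.

\subsection{Preliminary results}

We recall two known facts, with their proofs.

\paragraph{Monotonicity}
Placing $P$ in a larger box creates no star, so $\ex_d(\cS_k,n)$ is nondecreasing in $n$.

\paragraph{The upper bound}
(See \cite{SS,FKM}.) The box has $dn^{d-1}$ lines. Every point of a set with no $k$-star has at least $\ell$ of them to itself. Therefore
\begin{equation}\label{eq:upper}
\ex_d(\cS_k,n)\le \frac{d}{\ell}\,n^{d-1}.
\end{equation}

\section{Main results}

Our purpose is to give a simple proof of the main theorem of~\cite{FKM}.

\begin{theorem}\label{thm:main}{\rm \cite{FKM}}
For fixed $1\le k\le d$ and $n\to\infty$,
$$\ex_d(\cS_k,n)=\frac{d}{d-k+1}\,n^{d-1}+o(n^{d-1}).$$
\end{theorem}

The problem becomes easy if each point is required to be alone in $\ell$ axis-parallel {\em hyperplanes} instead of $\ell$ lines. Indeed, hyperplanes of distinct directions always have a common point, so one can simply hand them out $\ell$ at a time. Section~\ref{sec:map} gives a map which carries the lines of a large box bijectively onto hyperplanes of a small one. In Section~\ref{sec:proofs} we take the preimage of the easy solution, and this completes the proof.

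The same map also gives the order of the error term, which was not determined in~\cite{FKM} for general $k$ and $d$. This supplement is proved in Section~\ref{sec:error} and is not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:error}
For fixed $2\le k\le d$ and $n\to\infty$,
$$\ex_d(\cS_k,n)=\frac{d}{d-k+1}\,n^{d-1}-\Theta(n^{d-2}).$$
\end{theorem}

\subsection{Visibility}

A point $p\in P$ is the endpoint of $2d$ axis-parallel rays. Call such a ray {\em free} if it contains no other point of $P$. Let $g_d(L,n)$ be the maximum size of a set $P\subseteq B_d(n)$ in which every point has at least $L$ free rays. This function is also nondecreasing in $n$. A line carries at most two free rays, one at its first and one at its last point of $P$, so
\begin{equation}\label{eq:rays}
g_d(L,n)\le\frac{2d}{L}\,n^{d-1}.
\end{equation}
The matching lower bound is the other application of induced packings in~\cite{FKM}. It follows from our construction as well.

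\begin{theorem}\label{thm:rays}{\rm \cite{FKM}}
For fixed $d\ge2$, $1\le L\le 2d$ and $n\to\infty$,
$$g_d(L,n)=\frac{2d}{L}\,n^{d-1}+o(n^{d-1}).$$
\end{theorem}

\section{From lines to hyperplanes}\label{sec:map}

Defining a large code as the preimage of a small set under a linear map is a standard device. For covering codes it is the matrix method of Blokhuis and Lam~\cite{BL}, see also~\cite{CHLL}. We use this device with the following map.

\begin{lemma}\label{lem:map}{\rm [The sum map]}
Let $d\ge2$, $m\ge1$ and $n=m^{d-1}$. There is a map $\sigma:B_d(n)\to\Z_m^d$ such that
\begin{itemize}
\item[\rm (i)] every element of $\Z_m^d$ has exactly $n^{d-1}/m$ preimages, and
\item[\rm (ii)] for all $x$ and $i$, the $i$-line through $x$ is mapped bijectively onto the hyperplane $\{z\in\Z_m^d: z_i=\sigma(x)_i\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The subgroup $V_i:=\{z\in\Z_m^d: z_i=0\}$ has $n$ elements. Numbering the elements of each $V_i$ arbitrarily, we identify $B_d(n)$ with $V_1\times\dots\times V_d$. Put
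$$\sigma(x_1,\dots,x_d):=x_1+\dots+x_d\qquad (x_i\in V_i).$$
This is a group homomorphism, and it is onto because $V_1+V_2=\Z_m^d$. Hence every fiber has $n^d/m^d=n^{d-1}/m$ elements. If $x_i$ runs through $V_i$ while the other summands are fixed, then the sum runs exactly once through the coset $\sigma(x)+V_i$. This coset is the hyperplane in~(ii).
\end{proof}

\section{The construction, Proofs of Theorems~\ref{thm:main} and~\ref{thm:rays}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}}]
By~\eqref{eq:upper}, only the lower bound remains. First let $n=m^{d-1}$ with $m\ge2$. Let $e_1,\dots,e_d$ be the standard basis of $\Z_m^d$, and consider the sequence
\begin{equation}\label{eq:list}
e_1,\dots,e_d,\quad 2e_1,\dots,2e_d,\quad\dots,\quad (m-1)e_1,\dots,(m-1)e_d.
\end{equation}
Cut it into $\lfloor d(m-1)/\ell\rfloor$ blocks of $\ell$ consecutive terms, discarding the remainder. Let $T$ be the set of the sums of the blocks, and let
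$$P:=\sigma^{-1}(T).$$

Since $\ell\le d$, the terms of a block have their nonzero entries in distinct positions. So every block sum has $\ell$ nonzero coordinates. It agrees with no other block sum in any of these coordinates, because each $ae_i$ occurs only once in~\eqref{eq:list}. In particular, the block sums are distinct.

Now let $x\in P$, and let $i$ be one of the $\ell$ positions with $\sigma(x)_i\ne0$. The hyperplane $\{z:z_i=\sigma(x)_i\}$ contains just one element of $T$. By Lemma~\ref{lem:map}(ii), the $i$-line through $x$ contains just one point of $P$. Thus $P$ has no $k$-star. By Lemma~\ref{lem:map}(i),
$$|P|=\left\lfloor\frac{d(m-1)}{\ell}\right\rfloor\frac{n^{d-1}}{m}=\left(\frac d\ell-O\Big(\frac1m\Big)\right)n^{d-1}.$$

For general $n$ take $m:=\lfloor n^{1/(d-1)}\rfloor$. Then $m\to\infty$ and $n\ge m^{d-1}=(1-o(1))n$, so the theorem follows by monotonicity.
\end{proof}

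For example, if $d=3$, $k=2$ and $m=5$, then
$$T=\{(1,1,0),\ (2,0,1),\ (0,2,2),\ (3,3,0),\ (4,0,3),\ (0,4,4)\}.$$
If $d=k=2$, then $P$ is the folklore optimal configuration with $2n-2$ points, up to the order of the rows and columns.

\begin{proof}[Proof of Theorem~{\rm\ref{thm:rays}}]
By~\eqref{eq:rays}, only the lower bound remains. For $L=1$ take the $n^d-(n-2)^d$ boundary points of the box. For even $L$ apply Theorem~\ref{thm:main} with $\ell=L/2$, as a single-entry line gives two free rays. These two reductions are from~\cite{FKM}, as is the idea of letting two points share a line in the remaining case $L=2s+1$, $1\le s<d$.

As before, we may assume $n=m^{d-1}$. Write every term of~\eqref{eq:list} twice in succession, and cut the new sequence into $\lfloor 2d(m-1)/L\rfloor$ blocks of $L$ consecutive terms, discarding the remainder. A block involves $s+1\le d$ consecutive vectors of~\eqref{eq:list}. It contains both copies of $s$ of them, and one copy of the remaining one. Add up the $s+1$ distinct vectors of each block, and let $T$ be the set of these sums.

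Each sum has $s$ coordinates in which it agrees with no other sum, and a further coordinate in which it agrees with at most one other. As $s\ge1$, the sums are distinct. By Lemma~\ref{lem:map}(ii), every point of $P:=\sigma^{-1}(T)$ lies on $s$ single-entry lines and on a further line with at most two points of $P$. So it has at least $2s+1$ free rays. Finally, $|P|=|T|\,n^{d-1}/m=(2d/L-O(1/m))\,n^{d-1}$.
\end{proof}

\section{The error term, Proof of Theorem~\ref{thm:error}}\label{sec:error}

\paragraph{The upper bound}
We repeat a double counting from~\cite{FKM}. If $P$ has no $k$-star, then there are at least $\ell|P|$ single-entry lines. Each has $n-1$ points outside $P$, and every such point lies on $d$ lines. Thus $\ell|P|(n-1)\le d(n^d-|P|)$. For $k\ge2$ this gives
$$|P|\le\frac{dn^d}{\ell n+k-1}=\frac d\ell\,n^{d-1}-\Omega(n^{d-2}).$$

\paragraph{The lower bound}
The construction in Section~\ref{sec:proofs} gives up the hyperplanes $z_i=0$, which is why $m$ had to be large. To avoid this loss we take $m=\ell$ and blow up each point, in the manner of \cite{BL,SS}. Inside the blown-up points we prescribe partial sums of the coordinates, as is done in~\cite{FKM} for the case $\ell\mid d$.

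List the $d\ell$ pairs $(i,a)$ with $1\le i\le d$ and $a\in\Z_\ell$ in the order
$$(1,0),\dots,(d,0),\quad(1,1),\dots,(d,1),\quad\dots,\quad(1,\ell-1),\dots,(d,\ell-1),$$
and cut the list into $d$ blocks of $\ell$ consecutive pairs. The pairs in the $j$th block have distinct first entries, which form an $\ell$-set $I_j$. Choose $t^j\in\Z_\ell^d$ with $t^j_i=a$ for every pair $(i,a)$ of this block.

Put $r:=\ell^{d-1}$, and let $\sigma:B_d(r)\to\Z_\ell^d$ be the map of Lemma~\ref{lem:map}. Rounding $n$ down to a multiple of $r$ changes $n^{d-1}$ by $O(n^{d-2})$, so we may assume $n=rq$ with $q\ge d$. Identify $B_d(n)$ with $B_d(r)\times\Z_q^d$, coordinate by coordinate. For $1\le j\le d$ define
$$H_j:=\Big\{y\in\Z_q^d:\sum_{i\in I_j}y_i=j\Big\},\qquad
Y_j:=H_j\setminus\bigcup_{h\ne j}H_h,\qquad
P_j:=\sigma^{-1}(t^j)\times Y_j,$$
and let $P$ be the union of the pairwise disjoint sets $P_j$.

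We have $|H_j|=q^{d-1}$. Let $h\neq j$. If $I_h=I_j$, then $H_h\cap H_j$ is empty. Otherwise it has $q^{d-2}$ elements, since the two equations can be solved for one variable from $I_h\setminus I_j$ and one from $I_j\setminus I_h$. Hence
$$|P|\ge d\cdot\frac{r^{d-1}}{\ell}\,\big(q^{d-1}-(d-1)q^{d-2}\big)=\frac d\ell\,n^{d-1}-O(n^{d-2}).$$

It remains to show that for $(x,y)\in P_j$ and $i\in I_j$, the $i$-line through $(x,y)$ is a single-entry line. Suppose that $(x',y')\in P_h$ lies on it. If $i\notin I_h$, then $h\ne j$, and $y'\in H_h$ implies $y\in H_h$, contradicting $y\in Y_j$. So $i\in I_h$. By Lemma~\ref{lem:map}(ii) we have $t^h_i=\sigma(x')_i=\sigma(x)_i=t^j_i$. The blocks $h$ and $j$ therefore share a pair, and $h=j$. Now $\sigma(x')=\sigma(x)$ gives $x'=x$, again by Lemma~\ref{lem:map}(ii), and the equation of $H_j$ gives $y'=y$. \qed

\section{Conclusion}

\subsection{Related problems}

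\paragraph{Non-attacking rooks:}
In the notation of~\cite{SS}, $b_{n,d,\ell}=\ex_d(\cS_{d-\ell+1},n)$. Indeed, rooks placed on $P$ can be given $\ell$ axes each, with no rook attacking another, exactly when every point of $P$ lies on at least $\ell$ single-entry lines. So Section~\ref{sec:error} gives explicit rook packings within $O(n^{d-2})$ of the bound of Sawhney and Stoner.

\paragraph{Induced packings:}
The partite induced packing theorem of~\cite{FKM} applies to arbitrary partite uniform hypergraphs. We have not reproved it. We have shown that the results on stars and on visibility do not need it.

\subsection{Open problems}

Theorem~\ref{thm:error} leaves the second coefficient undetermined.

\begin{problem}
For $1<k<d$, does $\big(\frac d\ell n^{d-1}-\ex_d(\cS_k,n)\big)/n^{d-2}$ converge as $n\to\infty$? If so, find the limit.
\end{problem}

For $k=d$ the bounds in~\cite{FKM} show that the limit is $d(d-1)$. For $d=3$ and $k=2$, the exact value conjectured there would make it $3/2$.

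\end{document}
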